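\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\ep}{\epsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

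\begin{document}

\title[On irreps of a Hecke algebra]{On irreps of the Hecke algebra of ${\rm GL}_n (F[\epsilon]/(\epsilon^N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field. For all $n$ and $N$, we show that tempered representations of the non-reductive group ${\rm GL}_n (F[\epsilon]/(\epsilon^N))$ have Satake parameters of absolute value $1$, and we give sharp bounds for the parameters of all other unitary representations. It follows that the roots of the Hecke polynomial are Weil numbers for a large class of representations. This extends a theorem of Kazhdan and Yom Din for $n = N = 2$. For $N = 2$ we also prove a Satake isomorphism and study the distribution of eigenvalues in higher rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The results of this paper}

\subsubsection{}

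Fix a non-Archimedean local field $F$, of any characteristic, with integers $\calO$, uniformizer $\varpi$ and residue field $\kappa$ of order $q$. For $n, N \ge 1$ put
$$ G_n := \GL_n (F[\ep]/(\ep^N)), \quad K_n := \GL_n (\calO[\ep]/(\ep^N)).$$
Every lift $t$ of $\varpi$ to $\calO[\ep]/(\ep^N)$ gives elements $T_{1,t}, \ldots, T_{n,t}$ of the Hecke algebra $\calH$ of this pair. Namely, $T_{i,t}$ is the characteristic measure of $K_n \diag (t, \ldots, t, 1, \ldots, 1) K_n$, with $i$ entries $t$, divided by $q^{(N-1)i(n-i)}$. These elements commute, although $\calH$ is in general not commutative. A point of their joint spectrum in a unitary representation can be written as
$$ T_{i,t} = q^{i(n-i)/2} \sigma_i (z_1, \ldots, z_n),$$
where the $\sigma_i$ are the elementary symmetric polynomials. We call $z$ a \textbf{Satake parameter} of the representation. An irreducible representation can have many of them.

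\subsubsection{}

Kazhdan and Yom Din \cite{KaYo} treated $\PGL_2$ with $N = 2$ and ${\rm char} (F) \neq 2$, by writing down the matrix of the Hecke operator in each irreducible representation. For many representations they found that the eigenvalues are sums of two conjugate $q$-Weil numbers, and follow the arcsine law in the limit \cite[Propositions 5.1 and 5.2]{KaYo}. They also described the algebra generated by the Hecke operators.

\subsubsection{}

Our main result (Theorem \ref{thm main}) holds for all $n$, $N$, $F$ and $t$:

\smallskip

\emph{If the restriction of a unitary representation of $G_n$ to $G_k$ is tempered, then its Satake parameters satisfy}
$$ q^{-(n-k)/2} \le |z_j| \le q^{(n-k)/2}.$$
\emph{This is optimal for every $1 \le k \le n$.}

\smallskip

For $k = 1$ the hypothesis is empty. For $k = n$ we get the Ramanujan property $|z_j| = 1$. If $n = 2$, that property amounts to a bound on the norm of one operator. If $n \ge 3$, it is stronger than the bounds on the norms of the $T_{i,t}$. For $\PGL_3$, for instance, it confines $T_{1,t}/q$ to the non-convex region bounded by a deltoid.

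\subsubsection{}

We deduce the Weil property for all $n$ and $N$ (Theorem \ref{thm weil}). Suppose that a smooth representation is induced from a character of an amenable subgroup, with values in roots of unity. Then, for every joint eigenvector, the $q^{(2N-1)(n-1)/2} z_j$ are Weil numbers. For the analogues of the representations of \cite{KaYo}, where $N = 2$, already the $q^{(n-1)/2} z_j$ are Weil numbers.

\subsubsection{}

For $N = 2$ we obtain two further results. First, if ${\rm char} (\kappa) > n$, the algebra $\calT$ generated by all the $T_{i,t}$ and $T_{n,t}^{-1}$ is isomorphic to $\bbC [(\bbZ \times \kappa)^n]^{\mathfrak{S}_n}$ (Proposition \ref{prop satake}). Second, for every $n \ge 2$ we exhibit irreducible representations whose Satake parameters equidistribute for the Haar measure of a maximal torus of ${\rm SU} (n)$. We show that, in contrast with the case $n = 2$, no single limit law serves all sequences of representations when $n \ge 3$ (Proposition \ref{prop distribution}).

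\subsubsection{}

We do not treat reductive groups of other types, and we do not determine $\calT$ for $N > 2$. For non-tempered representations we obtain the optimal bound, but not the exact set of parameters.

\subsection{Relation to earlier work}

\subsubsection{}

For $N = 1$ the spectrum of the Hecke operators in the regular representation is classical \cite{Mac}. For $N > 1$ these operators act on automorphic functions for curves over finite local rings, which are studied in \cite{BKP, BKPW, KaPo, Wo}. Commutativity results were proved in \cite{KaYo, BKP} and, for groups over $(O/\mathfrak{m}^N)((\varpi))$ with $O$ the integers of a local field, in \cite{BKPW}. We include a proof of commutativity only in order to cover every $F$. We know of no earlier Ramanujan property for $n \ge 3$ and $N \ge 2$.

\subsubsection{}

Theorem \ref{thm main} contains a case of the circle theorem of Lee and Yang \cite{LeYa} (see Remark \ref{rem lee yang}), and its proof is an operator version of their induction. We write the normalized Hecke operators of $G_n$ as $a_i + w a_{n-i}^*$, where the $a_i$ are compressions of those of $G_{n-1}$. Expressions of this shape, and von Neumann inequalities for them, are familiar from operator theory on the symmetrized polydisc \cite{BiSh, Pal}. That the compression is multiplicative is the usual argument with positive elements and an Iwahori factorization \cite[\S 6]{BuKu}. The difficulty is that the $a_i$ are not normal, and it is resolved by Lemma \ref{lem rouche}.

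\subsection{Notations}

\subsubsection{}

We write $\calO_\ep := \calO[\ep]/(\ep^N)$, $F_\ep := F[\ep]/(\ep^N)$, $G := G_n$, $K := K_n$ and $p := {\rm char} (\kappa)$. For $k \le n$, the group $G_k$ sits in the upper left corner of $G$. We choose a character $\psi_0$ of $F$ which is trivial on $\calO$ but not on $\varpi^{-1} \calO$, and put $\psi (x) := \psi_0 (\varpi^{-1} x)$ for $x \in \kappa$. Gaussian binomial coefficients are denoted by $\binom{n}{i}_q$, and averaging over a compact group $C$ by $e_C$.

\subsubsection{}

For a closed subgroup $H \subset G$ put $\delta_H (h) := \vol (hCh^{-1}) / \vol (C)$, where $C$ is any compact open subgroup of $H$. This is a rational number. Unitary induction $\Ind_H^G$ and smooth compact induction $\ind_H^G$ are normalized: they consist of functions with $f(hg) = \delta_H (h)^{1/2} h f(g)$.

\subsubsection{}\label{sssec tempered}

A unitary representation is \textbf{tempered} if it is weakly contained in the regular one. We use the following standard facts about a closed subgroup $H$ of a second countable locally compact group (see \cite[Appendices E--G]{BHV}).
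\begin{enumerate}
\item If $H$ is amenable, for example solvable, then representations unitarily induced from $H$ are tempered.
\item The regular representation of $H$ induces to the regular representation of the group. The latter restricts to a multiple of the former.
\end{enumerate}

\section{Hecke operators}

\subsection{The elements $T_{i,t}$}

\subsubsection{}

We identify $G/K$ with the set of free $\calO_\ep$-lattices in $F_\ep^n$. Let $t \in \varpi + \ep \calO_\ep$, and let $g_i := \diag (t, \ldots, t, 1, \ldots, 1)$ have $i$ entries $t$. The ring $\calO_\ep / (t)$ is local of order $q^N$, with maximal ideal generated by $\ep$. The set $K g_i K / K$ consists of the $L' \subset \calO_\ep^n$ with quotient isomorphic to $(\calO_\ep / (t))^i$. It thus has $q^{(N-1)i(n-i)} \binom{n}{i}_q$ elements.

\begin{definition}
For $0 \le i \le n$ put
$$ T_{i,t} := q^{-(N-1)i(n-i)} {\rm ch}_{K g_i K}, \qquad S_{i,t} := q^{-i(n-i)/2} T_{i,t},$$
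where ${\rm ch}$ is the characteristic measure and $\vol (K) = 1$.
\end{definition}

We omit $t$ when it is fixed. On $K$-invariant vectors $S_i$ acts as $q^{-i(n-i)/2} \binom{n}{i}_q e_K g_i$. In particular $S_n$ acts as the central element $t$, and in a unitary representation
\begin{equation}\label{eq adjoint}
S_i^* = S_n^{-1} S_{n-i}.
\end{equation}

\subsubsection{} All these elements commute:

\begin{lemma}\label{lem commute}
We have $T_{i,t_1} \star T_{j,t_2} = T_{j,t_2} \star T_{i,t_1}$ for all $i, j, t_1, t_2$.
\end{lemma}

\begin{proof}
Lift $t_1, t_2$ to $R := \calO [[\ep]]$ so that they generate different ideals, adding $\ep^N$ to one of them if necessary. Then $R/(t_1)$ and $R/(t_2)$ are complete discrete valuation rings with uniformizer $\ep$ and residue field $\kappa$. Denote their fraction fields by $E_1, E_2$, and the length of $R/(t_1,t_2)$ by $e < \infty$.

Let $L$ be a free $R$-module of rank $n$ and let $s \in \{1,2\}$. The preimage in $L$ of a subspace $U \subset L \otimes E_s$ is again free; we call it the modification of $L$ along $U$. Denote by $\nu_L$ the $\GL (L/t_s L)$-invariant probability measure on the subspaces of a given codimension. Modulo $\ep^N$, a $\nu_L$-random modification is uniformly distributed among the sublattices of $L / \ep^N L$ of the corresponding type.

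Take $L = R^n$. Let $L_1, L_2$ be its modifications along $U_1 \subset E_1^n$ and $U_2 \subset E_2^n$, of codimensions $i$ and $j$. We have $L_1 \otimes E_2 = E_2^n$, and the modification of $L_1$ along $U_2$ is $L_1 \cap L_2$. The same holds with the indices exchanged. So, up to a common constant, our two products are the images under $(U_1,U_2) \mapsto (L_1 \cap L_2) \otimes_R \calO_\ep$ of the measures
\begin{equation}\label{eq two measures}
d\nu_L (U_1) \, d\nu_{L_1} (U_2) \quad \textnormal{and} \quad d\nu_L (U_2) \, d\nu_{L_2} (U_1).
\end{equation}

The measure attached to a lattice $\Lambda \subset E_2^n$ is, up to a constant independent of $\Lambda$, the density giving volume $1$ to the lattice $\Hom (\Lambda \cap U_2, \Lambda / (\Lambda \cap U_2))$ in the tangent space at $U_2$. Pass from $\Lambda = L/t_2 L$ to its sublattice $L_1 / t_2 L_1$, which has colength $ie$. Then $\Lambda / (\Lambda \cap U_2)$ is replaced by a sublattice of colength $b := {\rm length} (L/(L_1 + L_2))$, and hence $\Lambda \cap U_2$ by one of colength $ie - b$. Therefore
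$$ \frac{d\nu_{L_1}}{d\nu_L} (U_2) = q^{b(n-j) - (ie-b)j} = q^{bn - ije}.$$
This is symmetric in the two modifications, so the measures (\ref{eq two measures}) coincide.
\end{proof}

\subsection{Satake parameters}

\subsubsection{}

Fix $t$, and let $V$ be a unitary representation of $G$. By Lemma \ref{lem commute} and (\ref{eq adjoint}), the $S_i$ are commuting bounded normal operators on $V^K$.

\begin{definition}
A \textbf{Satake parameter} of $V$ is a tuple $z \in \bbC^n$, up to order, such that $(\sigma_1 (z), \ldots, \sigma_n (z))$ lies in the joint spectrum of $(S_1, \ldots, S_n)$ on $V^K$. We denote by $r(V)$ the supremum of the $|z_j|$ over all Satake parameters, and put $r(V) := 1$ if $V^K = 0$.
\end{definition}

By (\ref{eq adjoint}), every Satake parameter satisfies
\begin{equation}\label{eq hermitian}
|z_1 \cdots z_n| = 1, \qquad \{ \bar{z}_j^{-1} \} = \{ z_j \} \ \textnormal{ as multisets}.
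\end{equation}
Hence $r(V) \ge 1$ and $|z_j| \ge r(V)^{-1}$.

\subsubsection{}\label{sssec weak}

In a tempered representation, the norm of an element of $\calH$ is at most its norm in $L^2 (G)$. Applying this to polynomials in the $S_i$ and $S_i^*$, we see that the Satake parameters of a tempered representation are among those of $L^2 (G)$.

\section{The spaces of $K$-invariants}

\subsection{Comparison with $G_{n-1}$}\label{ssec comparison}

\subsubsection{}

Let $n \ge 2$. Denote by $P \subset G$ the subgroup of matrices in which the first $n-1$ entries of the last row lie in $\ep F_\ep$, and put $J := P \cap K$. Thus $P$ is the full preimage of a maximal parabolic subgroup of $\GL_n (F)$, and $\delta_P$ is the pullback of the modulus of that subgroup. We have $G = PK$, and $\delta_P (g_i) = q^{-i}$ for $i < n$.

Let $W$ be a unitary representation of $P$. The Hecke operators $S'_0, \ldots, S'_{n-1}$ of the subgroup $G_{n-1} \subset P$ act on $W^{K_{n-1}} \supset W^J$. We define operators on $W^J$ by
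$$ a_i := e_J S'_i = q^{-i(n-1-i)/2} \binom{n-1}{i}_q e_J g_i \quad (0 \le i < n), \qquad a_n := 0.$$
We denote by $w$ the unitary operator by which the central element $t$ acts.

\subsubsection{} The $S'_i$ form a dilation of the $a_i$:

\begin{lemma}\label{lem dilation}
The $a_i$ commute, and for every polynomial $\phi$ we have
$$ \phi (a_1, \ldots, a_{n-1}) = e_J \, \phi (S'_1, \ldots, S'_{n-1}) |_{W^J}.$$
\end{lemma}

\begin{proof}
The lower right entry of an element of $J$ is a unit. Hence $J = U^+ D U^-$, where $D := K_{n-1} \times \calO_\ep^\times$ and $U^\pm$ are the upper and lower block-unipotent subgroups of $J$. Accordingly, $e_J = e_{U^+} e_D e_{U^-}$.

Let $g, g'$ belong to the semigroup $M^+ := G_{n-1} \cap \Mat_{n-1} (\calO_\ep)$. Then $g U^+ g^{-1} \subset U^+$ and $g'^{-1} U^- g' \subset U^-$. Moreover, the factor $\calO_\ep^\times$ of $D$ commutes with $G_{n-1}$. It follows that
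$$ e_J \, g \, e_J \, g' e_J = e_J \, g \, e_{K_{n-1}} g' e_J.$$
Thus $\mu \mapsto e_J \mu e_J$ is multiplicative on the algebra of $K_{n-1}$-biinvariant compactly supported measures on $M^+$. This algebra contains the $S'_i$, which commute by Lemma \ref{lem commute}.
\end{proof}

\subsubsection{} The Hecke operators of $G$ are recovered as follows:

\begin{lemma}\label{lem two terms}\
\begin{enumerate}
\item Under the isometry $(\Ind_P^G W)^K \cong W^J$, $f \mapsto f(1)$, we have
$$ S_i = a_i + w a_{n-i}^*.$$
\item If $W$ is the restriction of a unitary representation $V$ of $G$, then on the subspace $V^K \subset W^J$ we have
$$ q^{-i/2} S_i = a_i + q^{-n/2} w a_{n-i}^*.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The cases $i = 0, n$ are clear, so let $0 < i < n$. The image of $J$ in $\GL_n (\calO_\ep / (t))$ is the full preimage of the stabilizer of $\kappa^{n-1} \subset \kappa^n$. So $J$ has two orbits on $K g_i K / K$, according to whether or not the image of the lattice in $\kappa^n$ lies in $\kappa^{n-1}$. They are represented by $t g_{n-i}^{-1}$ and $g_i$. They lie over $\binom{n-1}{n-i}_q$ and $q^i \binom{n-1}{i}_q$ subspaces of $\kappa^n$, respectively. Hence, for $f : G/K \to W$ which is $J$-equivariant,
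$$ (S_i f)(1) = q^{-i(n-i)/2} \left( q^i \binom{n-1}{i}_q e_J f(g_i) + \binom{n-1}{n-i}_q e_J f (t g_{n-i}^{-1}) \right).$$
Note also that $a_{n-i}^* = q^{-(n-i)(i-1)/2} \binom{n-1}{n-i}_q e_J g_{n-i}^{-1}$. For (1), substitute
$$ f(g_i) = q^{-i/2} g_i f(1), \qquad f(t g_{n-i}^{-1}) = q^{(n-i)/2} w g_{n-i}^{-1} f(1).$$
For (2), take $f(g) := gv$ with $v \in V^K$.
\end{proof}

\subsection{Case of $N = 2$}

\subsubsection{}

Here we follow \cite[\S 3]{KaYo}. Let $N = 2$ and $\frakg := \Mat_n (F)$, so that $G = (1 + \ep \frakg) \rtimes \GL_n (F)$. For $x \in \calO$ the element $T_{i, \varpi + \ep x}$ depends only on the image of $x$ in $\kappa$, and we denote it by $T_{i,x}$.

Let $m \in \frakg$, let $C$ be a closed unimodular subgroup of the centralizer $Z(m)$ of $m$ in $\GL_n (F)$, and let $\chi$ be a smooth character of $C$. We denote by $V_{m,C,\chi}$ the representation of $G$ compactly induced from the character
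$$ (1 + \ep y) c \mapsto \psi_0 (\tr (my)) \chi (c) \qquad (y \in \frakg, \ c \in C).$$
Let $A_m$ be the affine Springer fiber, that is, the set of $m$-stable $\calO$-lattices in $F^n$.

\begin{lemma}\label{lem springer}
The space $V_{m,C,\chi}^K$ consists of the functions $f$ on $A_m$ with $f(cL) = \chi (c) f(L)$ whose support is finite modulo $C$. We have
$$ (T_{i,x} f)(L) = \sum_{L'} \psi \big( x \cdot \tr (m \, | \, L/L') \big) f(L'),$$
where $L'$ runs over the elements of $A_m$ with $L' \subset L$ and $L/L' \cong \kappa^i$.
\end{lemma}

\begin{proof}
Restrict functions to $\GL_n (F)$. Since $f(g(1 + \ep y)) = \psi_0 (\tr (g^{-1} m g y)) f(g)$, invariance under $1 + \ep \Mat_n (\calO)$ means that $f(g) = 0$ unless $g \calO^n \in A_m$. For $g \calO^n \in A_m$ the same identity shows that $(T_{i,x} f)(g)$ is $\binom{n}{i}_q$ times the average of $f(g k g_i)$ over $k \in \GL_n (\calO)$.

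Write $g_i = (1 + \ep \varpi^{-1} x \pi_i) \bar{g}_i$, where $\pi_i$ projects onto the first $i$ coordinates and $\bar{g}_i \in \GL_n (F)$. Then
$$ f(g k g_i) = \psi \big( x \cdot \tr ((gk)^{-1} m (gk) \pi_i) \big) f(g k \bar{g}_i).$$
If $L' := g k \bar{g}_i \calO^n$ is $m$-stable, the trace here reduces to the trace of $m$ on $g \calO^n / L'$.
\end{proof}

\begin{remark}\label{rem lee yang}
Let $m$ be diagonal, with integral entries which are distinct modulo $\varpi$. Let $\chi$ be an unramified unitary character of $Z(m)$, with parameters $\xi_1, \ldots, \xi_n$. Then $A_m$ is an apartment and $T_{i,0}$ acts by $\sigma_i (\xi)$. In this case Theorem \ref{thm main} says that all roots of $\sum_i q^{-i(n-i)/2} \sigma_i (\xi) X^i$ lie on the unit circle. This is the theorem of \cite{LeYa} for the complete graph with equal couplings.
\end{remark}

\section{Explicit calculations for $N = 2$}

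\subsection{Case of minimal nilpotent $m$}

\subsubsection{}

Let $n \ge 2$, let $U \subset \GL_n (F)$ be the upper unitriangular group, and denote matrix units by $E_{i,j}$. Define a character of $F^\times U$ by $\chi (au) := \psi_0 (\sum_j u_{j,j+1})$. For $k \ge 0$ put
$$ V_{n,k} := V_{\varpi^k E_{1,n}, \, F^\times U, \, \chi}.$$
Let $\bbT$ be the diagonal torus of ${\rm SU} (n)$, and consider its finite subgroup
$$ \Gamma_k := \{ z \in \bbT \ | \ z_1^{k+n} = \cdots = z_n^{k+n} \}.$$

\begin{proposition}\label{prop verlinde}
The representation $V_{n,k}$ is irreducible, and
$$ \dim V_{n,k}^K = \binom{k+n-1}{n-1}.$$
The action of $T_{i,x}$ on $V_{n,k}^K$ is independent of $x$. The Satake parameters are the elements of $\Gamma_k$ with distinct coordinates, up to order, and each has multiplicity one.
\end{proposition}

\begin{proof}
For irreducibility we use smooth Mackey theory, as in \cite[\S 3.1]{KaYo}. Suppose that a group has a normal vector subgroup, on whose characters it acts with locally closed orbits. Then compact induction from the stabilizer of a character $\xi$ takes $\xi$-isotypic irreducible representations to irreducible ones.

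We have $Z(E_{1,n}) = F^\times \times Q_n$, where $Q_n$ fixes the first basis vector and the last coordinate functional. So it is enough to see that $\ind_U^{Q_n} \chi$ is irreducible. For $n = 2$ we have $Q_2 = U$. For $n \ge 3$ we have $Q_n = \GL_{n-2} (F) \ltimes H$, where $H$ is a Heisenberg group whose center acts trivially. The stabilizer of $\chi |_H$ in $\GL_{n-2} (F)$ is trivial if $n = 3$, and is $Q_{n-2}$ if $n \ge 4$. Irreducibility follows by induction on $n$.

Let $\varpi^\lambda$, $\lambda \in \bbZ^n$, be the diagonal matrix with entries $\varpi^{\lambda_j}$. By Lemma \ref{lem springer} and the Iwasawa decomposition, $f \in V_{n,k}^K$ is freely determined by its values on $\varpi^\lambda \calO^n$ for $\lambda$ in
$$ \Lambda_k := \{ \lambda \ | \ \lambda_1 \ge \cdots \ge \lambda_n \ge \lambda_1 - k \} / \bbZ (1, \ldots, 1).$$
Indeed, dominance says that $\chi$ is trivial on the stabilizer of the lattice, and the last inequality says that the lattice is $m$-stable. This gives the dimension.

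Since $m$ is nilpotent, the traces in Lemma \ref{lem springer} vanish. So $T_{i,x}$ is the usual Hecke operator on Whittaker functions, followed by restriction to $\Lambda_k$. Put $\varphi (\lambda) := \delta^{-1/2} (\varpi^\lambda) f(\varpi^\lambda \calO^n)$, where $\delta$ is the modulus of the Borel subgroup. The recursion of Shintani \cite{Sh} reads
$$ (S_i \varphi)(\lambda) = \sum_{I \subset \{1, \ldots, n\}, \ |I| = i} \varphi (\lambda + 1_I) \qquad (\lambda \in \Lambda_k),$$
with $\varphi$ extended by zero. This is the Pieri rule of the Verlinde algebra of ${\rm SU} (n)$ at level $k$, and it is diagonalized in the well-known way.

Namely, for $z \in \Gamma_k$ with distinct coordinates put $\varphi_z (\lambda) := \det (z_j^{\lambda_l + n - l})_{j,l}$. Then $\varphi_z (0) \neq 0$, and $\sum_I \varphi_z (\lambda + 1_I) = \sigma_i (z) \varphi_z (\lambda)$ on all of $\bbZ^n$. If $\lambda \in \Lambda_k$ and $\lambda + 1_I \notin \Lambda_k$, then two columns are proportional, so $\varphi_z (\lambda + 1_I) = 0$. Hence $\varphi_z |_{\Lambda_k}$ is an eigenvector with parameter $z$.

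Finally, $z \mapsto (z_j / z_n)_{j < n}$ maps $\Gamma_k$ onto the tuples of $(k+n)$-th roots of unity, with fibers of size $n$. So the number of our $z$, up to order, is $n (k+n-1) \cdots (k+1) / n!$. This equals the dimension.
\end{proof}

\subsection{Description of the algebra $\calT$}

\subsubsection{}

Let $\calT \subset \calH$ be generated by the $T_{i,x}$ and the $T_{n,x}^{-1}$, for $x \in \kappa$. Let $B$ be the group algebra $\bbC [(\bbZ \times \kappa)^n]$. We write $z_j^l [x]_j$ for the element $(l,x)$ of the $j$-th factor.

\begin{proposition}\label{prop satake}
The assignment
$$ T_{i,x} \mapsto \sigma_i (z_1 [x]_1, \ldots, z_n [x]_n)$$
defines an isomorphism $\calT \cong B^{\mathfrak{S}_n}$ if and only if $p > n$.
\end{proposition}

\begin{proof}
Assume $p > n$. Consider the polynomial ring in symbols $T_{i,x}$, with the $T_{n,x}$ inverted, and its homomorphisms $\alpha$ to $\calT$ and $\beta$ to $B$. We first show that $\ker \alpha = \ker \beta$.

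Let $M_m := V_{m, \{1\}, 1}^K$ be the space of finitely supported functions on $A_m$. Integration against characters of $1 + \ep \frakg$ gives $G$-maps $C_c^\infty (G) \to V_{m, \{1\}, 1}$. They are jointly injective by Fourier inversion. So the $\calH$-modules $M_m$ are jointly faithful.

If $A_m \neq \emptyset$, the characteristic polynomial of $m$ is integral. By Hensel's lemma, idempotents of $\calO [m]$ split $m = \bigoplus_s m_s$, where the reduced characteristic polynomial of $m_s$ is a power of an irreducible polynomial $h_s$. Then $A_m = \prod_s A_{m_s}$. Since $\deg h_s < p$, the roots of $h_s$ have a mean $c_s \in \kappa$. The trace of $m_s$ on an $i$-dimensional quotient $L/L'$ is $i c_s$. So Lemma \ref{lem springer} gives, on $M_m = \bigotimes_s M_{m_s}$,
\begin{equation}\label{eq factorization}
\sum_i T_{i,x} X^i = \prod_s D_s (\psi (x c_s) X),
\end{equation}
where $D_s (X)$ is $\sum_i T_{i,0} X^i$ acting on $M_{m_s}$.

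The coefficients of the $D_s$ commute, and the leading ones are invertible. So, over a larger commutative ring, each $D_s$ is a product of factors $1 + zX$ with $z$ invertible. Thus (\ref{eq factorization}) shows that $\ker \beta$ kills every $M_m$, and $\ker \beta \subset \ker \alpha$.

Conversely, $B$ is the product over $c \in \kappa^n$ of copies of $\bbC [z_1^{\pm 1}, \ldots, z_n^{\pm 1}]$, via $[x]_j \mapsto \psi (x c_j)$. Given $c$, take $m$ diagonal with entries the Teichm\"uller lifts of the $c_j$. Then the $m_s$ are scalar. By the classical Satake isomorphism, the coefficients of positive degree of all the $D_s$ are algebraically independent. Hence (\ref{eq factorization}) shows that the $c$-component of $\beta$ vanishes on $\ker \alpha$.

Next we check that the image is $B^{\mathfrak{S}_n}$. As for any symmetric power of a commutative $\bbC$-algebra, this ring is generated by the power sums $P_{l,y} := \sum_j z_j^l [y]_j$. For $1 \le l \le n$, the element $P_{l,y}$ is the $l$-th power sum of the $z_j [y/l]_j$, so it lies in the image. For fixed $y$, the $P_{l,y}$ satisfy the linear recursion with characteristic polynomial $\prod_j (X - z_j)$. Its coefficients, and the inverse of its constant term, lie in the image. So all the $P_{l,y}$, $l \in \bbZ$, do too.

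Now assume $p \le n$. In $B$ we have $[x]_j^p = 1$, so an isomorphism would make $\prod_{\zeta^p = 1} \big( \sum_i T_{i,x} \zeta^i X^i \big)$ independent of $x$. Take $m = m_1 \oplus 0$, where the reduction of $m_1 \in \Mat_p (\calO)$ has irreducible characteristic polynomial and trace $c \neq 0$. (Any element of non-zero trace in the degree $p$ extension of $\kappa$ provides such a matrix.) The factor of $\sum_i T_{i,x} X^i$ coming from $m_1$ is $1 + \psi (xc) u X^p$ with $u$ invertible, and the other factor is independent of $x$. So on $M_m$ the product does depend on $x$.
\end{proof}

\begin{remark}
For $\PGL_2$, odd $p$ and $m = \diag (c,-c)$ with $c \in \calO^\times$, Lemma \ref{lem springer} gives the eigenvalue $\psi (cx) z + \psi (-cx) z^{-1}$. This differs by a factor $\psi (cx)$ from the formula in \cite[\S 4.2]{KaYo}. Consequently $c$ and $-c$ give the same quotient of $\calT$, and the number of Laurent factors in \cite[\S 4.5]{KaYo} should be read as $(q-1)/2$.
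\end{remark}

\section{Spectral properties of the Hecke operators}

\subsection{Statements}

\subsubsection{} We return to arbitrary $n$ and $N$, and fix $t \in \varpi + \ep \calO_\ep$.

\begin{theorem}\label{thm main}\
\begin{enumerate}
\item The Satake parameters of tempered representations of $G_n$ are exactly the tuples with $|z_1| = \cdots = |z_n| = 1$.
\item Let $1 \le k \le n$, and let $V$ be a unitary representation of $G_n$ whose restriction to $G_k$ is tempered. Then its Satake parameters satisfy
$$ q^{-(n-k)/2} \le |z_j| \le q^{(n-k)/2}.$$
Both bounds are attained, for all $n$, $N$ and $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $r (L^2 (G_1)) = 1$. By \S\ref{sssec tempered}, we have $L^2 (G_n) = \Ind_P^G L^2 (P)$, and $L^2 (P)$ restricts to a multiple of $L^2 (G_{n-1})$. Lemma \ref{lem induction} below thus gives $r (L^2 (G_n)) = 1$ for all $n$. By \S\ref{sssec weak}, $r = 1$ for all tempered representations. In the situation of (2), applying Lemma \ref{lem restriction} below $n-k$ times gives $r(V) \le q^{(n-k)/2}$. The lower bounds follow from (\ref{eq hermitian}).

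It remains to give examples. If $V$ is pulled back from $\GL_n (F)$, its Satake parameters are the classical ones. The pullbacks of the unramified unitary principal series are induced from a solvable group, hence tempered. They realize all the tuples in (1).

For (2), let $V$ be the space of square-integrable half-densities on the variety of flags of subspaces of dimensions $1, \ldots, k-1$ in $F^n$. Its Satake parameter consists of $k-1$ ones and of $q^{(n-k)/2}, q^{(n-k)/2 - 1}, \ldots, q^{-(n-k)/2}$. The projection $F^n \to F^k$ takes almost every such flag to a complete flag in $F^k$, and it is $G_k$-equivariant. By the imprimitivity theorem, $V|_{G_k}$ is induced from the solvable stabilizer of a complete flag. So it is tempered.
\end{proof}

\subsubsection{}

Temperedness is often automatic. Let $N \ge 2$. The characters of the normal subgroup $1 + \ep^{N-1} \Mat_n (F)$ are indexed by matrices $m$, and the conjugacy classes of matrices are locally closed. By Mackey's theorem \cite[Chapter 6]{Fo}, an irreducible unitary representation of $G$ lies over a single class $m$, and is induced from the preimage of $Z(m)$.

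\begin{corollary}
An irreducible unitary representation $V$ of $G$ has Satake parameters of absolute value $1$ in each of the following cases:
\begin{enumerate}
\item $N \ge 2$, and $V$ lies over a matrix $m$ which admits a cyclic vector.
\item $n = 2$, and $V$ is not the twist by a unitary character of the pullback of a non-tempered representation of $\GL_2 (F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that $V$ is tempered. In (1) the group $Z(m)$ is abelian, so its preimage is solvable. For (2) we use induction on $N$, the case $N = 1$ being trivial. A $2 \times 2$ matrix without a cyclic vector is scalar. If $m$ is scalar, a twist of $V$ by a character of the determinant factors through $\GL_2 (F[\ep]/(\ep^{N-1}))$. Twisting preserves temperedness, and so does pulling back along a quotient map with abelian kernel.
\end{proof}

\subsubsection{}

A \textbf{$Q$-Weil number} is an algebraic integer whose complex conjugates all have modulus $Q^{1/2}$.

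\begin{theorem}\label{thm weil}
Let $H \subset G$ be a closed amenable subgroup, and let $\chi$ be a smooth character of $H$ whose values are roots of unity. Let $z$ be the Satake parameter of a joint eigenvector of $T_1, \ldots, T_n$ in $(\ind_H^G \chi)^K$.
\begin{enumerate}
\item Every $q^{(2N-1)(n-1)/2} z_j$ is a $q^{(2N-1)(n-1)}$-Weil number.
\item If $N = 2$ and the induced representation is one of the $V_{m,C,\chi}$, then every $q^{(n-1)/2} z_j$ is a $q^{n-1}$-Weil number.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q := q^{2N-1}$. Let $f$ be the eigenvector, and let $\lambda_i = Q^{i(n-i)/2} \sigma_i (z)$ be the eigenvalue of ${\rm ch}_{K g_i K}$. The numbers $Q^{(n-1)/2} z_j$ are the roots of
\begin{equation}\label{eq hecke polynomial}
\sum_{i=0}^n (-1)^i Q^{i(i-1)/2} \lambda_i Y^{n-i}.
\end{equation}
By Lemma \ref{lem integral} below they are algebraic integers.

Let $\gamma \in {\rm Aut} (\bbC)$. The character $\chi' := \gamma (\chi \delta_H^{1/2}) \delta_H^{-1/2}$ again has values in roots of unity, because $\delta_H$ is rational. The function $\gamma \circ f$ lies in $(\ind_H^G \chi')^K$ and has eigenvalues $\gamma (\lambda_i)$. Since $\Ind_H^G \chi'$ is tempered, Theorem \ref{thm main} shows that all roots of the $\gamma$-conjugate of (\ref{eq hecke polynomial}) have modulus $Q^{(n-1)/2}$. This proves (1).

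In (2) only integrality remains. The $q^{(n-1)/2} z_j$ are the roots of the polynomial $\sum_i (-1)^i q^{i(i-1)/2} \tau_i Y^{n-i}$, where $\tau_i$ is the eigenvalue of $T_i$. The $\tau_i$ are algebraic integers by Lemma \ref{lem integral}.
\end{proof}

\begin{remark}
Part (2) applies with $C = Z(m)$ whenever $m$ has a cyclic vector. For $n = 2$ it yields \cite[Proposition 5.2]{KaYo}. (Arbitrary ramified characters of the split torus are allowed there, but for them the eigenvalues do not depend on $\chi (\varpi)$.) Part (1), with $H$ the center, applies to every irreducible representation whose matrix coefficients are compactly supported modulo the center and whose central character has values in roots of unity.
\end{remark}

\subsubsection{} On the distribution of the parameters:

\begin{proposition}\label{prop distribution}
Let $N = 2$, $t = \varpi$ and $n \ge 2$.
\begin{enumerate}
\item For every continuous symmetric function $\phi$ on $\bbT$, the average of $\phi$ over the Satake parameters of $V_{n,k}$ tends, as $k \to \infty$, to the integral of $\phi$ against the Haar probability measure.
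\item If $n \ge 3$, there are irreducible representations $V'_k$, with trivial action of $\varpi$ and tempered completion, such that $\dim (V'_k)^K$ is finite and tends to infinity, while the Satake parameters avoid a fixed neighborhood of $1 \in \bbT$.
\end{enumerate}
\end{proposition}

For $n = 2$, the limit in (1) is the arcsine law of \cite{KaYo}.

\begin{proof}
The subgroup $\Gamma_k$ contains the $(k+n)$-torsion of $\bbT$. So a given non-trivial character of $\bbT$ is non-trivial on $\Gamma_k$ for large $k$, and the $\Gamma_k$ equidistribute. The proportion of their elements with distinct coordinates tends to $1$. Now (1) follows from Proposition \ref{prop verlinde}.

For (2), take $m := \varpi^k E_{1,n-1} + E_{n,n}$. Let $C$ be the product of the group $F^\times U$ of $\GL_{n-1} (F)$ with $\GL_1 (F)$, and extend $\chi$ trivially to the second factor. Then $V'_k := V_{m,C,\chi}$ is irreducible by the proof of Proposition \ref{prop verlinde}, and it is induced from a solvable group. Every $m$-stable lattice splits along $F^{n-1} \oplus F$. So $(V'_k)^K \cong V_{n-1,k}^{K_{n-1}}$, and $T_{1,0}$ acts as the corresponding operator of $G_{n-1}$ plus $1$. Hence
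$$ |\sigma_1 (z)| \le q^{-(n-1)/2} \big( (n-1) q^{(n-2)/2} + 1 \big) < n. \qedhere $$
\end{proof}

\subsection{Lemmas for Theorem \ref{thm main}}

\subsubsection{}

For scalars, $|c| < |a|$ implies $a + \bar{c} \neq 0$. For operators, $\| c^* f \|$ may be much larger than $\| cf \|$. The next lemma shows that normality of the sum is enough to repair the argument.

\begin{lemma}\label{lem rouche}
Let $a, c, u$ be commuting bounded operators on a Hilbert space, with $u$ unitary, $a$ invertible and $\| c a^{-1} \| < 1$. If $D := a + u c^*$ is normal, then it is invertible.
\end{lemma}

\begin{proof}
Suppose not. Since $D$ is normal, there are unit vectors $f_l$ with $D f_l \to 0$ and $D^* f_l \to 0$. Since $c$ commutes with $a$ and $u$, we have $Dc - cD = u (c^* c - c c^*)$. The unitary $u$ commutes with $D$, and hence with $D^*$. Therefore
$$ \| c f_l \|^2 - \| c^* f_l \|^2 = \langle c f_l, u D^* f_l \rangle - \langle c D f_l, u f_l \rangle \to 0.$$
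On the other hand, $D f_l \to 0$ gives $\| a f_l \|^2 - \| c^* f_l \|^2 \to 0$. Thus $\| a f_l \|^2 - \| c f_l \|^2 \to 0$. But this difference is at least $(1 - \| c a^{-1} \|^2) \| a^{-1} \|^{-2} > 0$.
\end{proof}

\subsubsection{} In the next two lemmas $n \ge 2$, and the notations are those of \S\ref{ssec comparison}.

\begin{lemma}\label{lem induction}
For every unitary representation $W$ of $P$ we have
$$ r (\Ind_P^G W) \le r (W|_{G_{n-1}}).$$
\end{lemma}

\begin{proof}
We may assume $W^J \neq 0$. Let $\Sigma \subset \bbC^{n-1}$ be the compact set of Satake parameters of $W|_{G_{n-1}}$, and put $r := r (W|_{G_{n-1}})$. By Lemma \ref{lem dilation}, there is a homomorphism $\Phi$ from symmetric polynomials in $n-1$ variables to operators on $W^J$, with $\Phi (\sigma_i) = a_i$. By the same lemma and the spectral theorem for the $S'_i$,
$$ \| \Phi (\phi) \| \le \sup_\Sigma |\phi|.$$
So $\Phi$ extends to a contractive homomorphism on the closure of the symmetric polynomials in $C(\Sigma)$.

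Fix $X \in \bbC$ with $|X| < 1/r$, and put
$$ a := \Phi \Big( \prod_{j} (1 - X z_j) \Big) = \sum_{i=0}^{n-1} (-1)^i X^i a_i,$$
$$ c := \Phi \Big( \bar{X} \prod_{j} (\bar{X} - z_j) \Big) = \sum_{i=0}^{n-1} (-1)^i \bar{X}^{n-i} a_i.$$
The expansion of $\prod_j (1 - X z_j)^{-1}$ in powers of $X$ converges uniformly on $\Sigma$. So this function is in the domain of $\Phi$, and $a$ is invertible. By (\ref{eq hermitian}), for $z \in \Sigma$ we have
$$ \prod_j |\bar{X} - z_j| = \prod_j |1 - X \bar{z}_j^{-1}| = \prod_j |1 - X z_j|.$$
Hence $\| c a^{-1} \| \le |X| < 1$.

By Lemma \ref{lem two terms}(1), on $(\Ind_P^G W)^K$ we have
$$ \sum_{i=0}^n (-1)^i X^i S_i = a + (-1)^n w c^*.$$
The left side is normal, so it is invertible by Lemma \ref{lem rouche}. Thus $\prod_{j=1}^n (1 - X z_j) \neq 0$ for every Satake parameter $z$ of $\Ind_P^G W$ and every $|X| < 1/r$. This means that $|z_j| \le r$.
\end{proof}

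\begin{lemma}\label{lem restriction}
For every unitary representation $V$ of $G$ we have
$$ r(V) \le q^{1/2} \, r (V|_{G_{n-1}}).$$
\end{lemma}

\begin{proof}
Put $W := V|_P$ and $r := r (V|_{G_{n-1}})$. For $\zeta \in \bbC$ consider the operators $S_i (\zeta) := a_i + \zeta w a_{n-i}^*$ on $W^J$.

Let $|\zeta| = 1$. Twist $W$ by the character of $P$ which raises $\zeta$ to the valuation of the lower right entry modulo $\ep$. This character is trivial on $J$ and on $G_{n-1}$, and it sends $t$ to $\zeta$. By Lemma \ref{lem two terms}(1), the $S_i (\zeta)$ are the Hecke operators of the representation induced from the twist. In particular they commute for $|\zeta| = 1$, and hence for all $\zeta$.

Let $\phi_l$ be the polynomial expressing the $l$-th power sum in terms of $\sigma_1, \ldots, \sigma_n$. Lemma \ref{lem induction} gives
$$ \| \phi_l (S_1 (\zeta), \ldots, S_n (\zeta)) \| \le n r^l \qquad (|\zeta| = 1).$$
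By the maximum principle, this also holds for $\zeta = q^{-n/2}$. Restricting to $V^K$ and using Lemma \ref{lem two terms}(2), we find that every Satake parameter $z$ of $V$ satisfies
$$ \Big| \sum_j (q^{-1/2} z_j)^l \Big| \le n r^l \qquad (l \ge 1).$$
So $\sum_j (1 - q^{-1/2} z_j X)^{-1}$ has no pole in $|X| < 1/r$, and $|z_j| \le q^{1/2} r$.
\end{proof}

\subsection{A lemma for Theorem \ref{thm weil}}

\subsubsection{} It remains to prove integrality:

\begin{lemma}\label{lem integral}
In the situation of Theorem \ref{thm weil}, the eigenvalues of ${\rm ch}_{K g_i K}$ on $(\ind_H^G \chi)^K$ are algebraic integers. In the situation of part (2), so are those of $T_i$.
\end{lemma}

\begin{proof}
It is enough to find a basis in which the matrix entries are algebraic integers. Indeed, an eigenvector involves finitely many basis vectors, so its eigenvalue is an eigenvalue of a finite principal submatrix. For the second assertion, Lemma \ref{lem springer} provides such a basis, the entries being sums of roots of unity.

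For the first, let $H_L$ be the stabilizer in $H$ of $L \in G/K$, and put $v(L) := \vol (H_L)$. Then $v(hL) = \delta_H (h) v(L)$. So $f \mapsto \varphi := v^{-1/2} f$ identifies $(\ind_H^G \chi)^K$ with the $\chi$-equivariant functions on $G/K$ of finite support modulo $H$. There is one basis vector for each orbit on whose stabilizers $\chi$ is trivial. We normalize it to be $1$ at a chosen point of the orbit, so that its non-zero values are roots of unity.

Our operator takes $\varphi$ to the function $L \mapsto \sum_{L'} (v(L') / v(L))^{1/2} \varphi (L')$, the sum being over the sublattices of $L$ of type $i$. If $\chi$ is trivial on $H_L$, then $\varphi$ is constant on the $H_L$-orbit of $L'$. The contribution of this orbit is
$$ \big( [H_L : H_L \cap H_{L'}] \cdot [H_{L'} : H_L \cap H_{L'}] \big)^{1/2} \varphi (L').$$
For a basis vector $\varphi$ this is an algebraic integer.
\end{proof}

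\end{document}
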